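\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Short Proofs for Interdiction Problems on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pan and Schild proved that weighted maximum matching interdiction has a
pseudo-polynomial time approximation scheme on planar graphs, and that this
problem and three related ones are strongly NP-complete on planar graphs. We give
short proofs of all five results. The approximation scheme needs one double count
and a dynamic program with one rule, and uses no prior result on treewidth or
interdiction. Rounding makes its running time polynomial. Hardness of matching
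interdiction follows directly from splitting the vertices of an independent set
instance, and holds with weights $1$ and $2$ and unit costs. The other hardness
results come from writing a set cover instance on a grid.
\end{abstract}

\section{Introduction}

An interdiction problem asks how much an adversary with limited resources can
worsen the optimum of a problem on a graph. Throughout, a graph $G=(V,E)$ comes
with weights $w:E\to\mathbb{Z}_{\ge0}$, costs $c:E\to\mathbb{Z}_{\ge0}$, and an
integer budget $B>0$. A set $I\subseteq E$ is \emph{affordable} if $c(I)\le B$.

Write $\nu(G)$ for the largest weight of a matching in $G$. Our main subject is
the Maximum Matching Edge Interdiction Problem (MMEIP):

\medskip
\textbf{Input}: An undirected graph $G$, together with $w$, $c$, and $B$.

\textbf{Output}: An affordable set $I$ for which $\nu(G\setminus I)$ is smallest.
\medskip

Its optimal value is $\nu_B^E(G)$. We also treat three other problems, using the
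names and notation of Pan and Schild \cite{PS}.

\begin{itemize}
\item \emph{Budget-constrained flow improvement} (BCFIP). Here $G$ is directed and
$w$ gives capacities. We buy an affordable set of edges so as to support as large
an $s$--$t$ flow as possible. The optimal value is $\alpha_B^E(G,s,t)$.
\item \emph{Directed shortest path interdiction} (DSPEIP). We delete an affordable
set $I$ so as to maximize the distance $\rho(G\setminus I,u,v)$ from $u$ to $v$.
The optimal value is $\rho_B^E(G,u,v)$.
\item \emph{Minimum perfect matching interdiction} (MPMEIP). We delete an
affordable set $I$ so as to maximize the least weight $\mu(G\setminus I)$ of a
perfect matching. It is promised that a perfect matching survives every affordable
deletion. The optimal value is $\mu_B^E(G)$.
\end{itemize}

\subsection{Prior work}

Zenklusen \cite{Z} introduced MMEIP, solved it in pseudo-polynomial time on graphs
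of bounded treewidth, and asked about planar graphs. His dynamic program runs on a
nice tree decomposition, with a separate recurrence for each of four types of node.
Dinitz and Gupta \cite{DG} gave a constant factor approximation on general graphs.

Pan and Schild \cite{PS} answered Zenklusen's question by proving
Theorems~\ref{main}--\ref{match} below. Their algorithm uses Baker's technique
\cite{Baker} to divide the edges between two graphs. It bounds the treewidth of
these by Bodlaender's theorem on $k$-outerplanar graphs, and calls Zenklusen's
algorithm on both for every division of the budget. Their hardness proof for MMEIP
is a chain of reductions. It starts from independent set and passes through BCFIP,
planar BCFIP, DSPEIP, and MPMEIP, using a crossing gadget, planar duality, and line
graphs.

Fluschnik, Hermelin, Nichterlein, and Niedermeier \cite{FHNN} later proved that
length-bounded edge cut is NP-hard on planar graphs, by a gadget reduction from
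planar vertex cover. This gives a second proof of Theorem~\ref{path}, with unit
weights and costs. Fluschnik and Sorge \cite{FS} used a grid to prove planar
hardness of a different problem, minimum shared edges. We know of no other proofs
of the remaining four theorems.

\subsection{Our contributions}

We reprove the five theorems of \cite{PS} and keep their numbering. The main one
is the pseudo-polynomial time approximation scheme (Pseudo-PTAS).

\begin{theorem}\label{main}
For every fixed $\epsilon>0$ there is an algorithm that, given an instance of MMEIP
on a planar graph $G$, finds an affordable set $\widehat I$ with
\[
\nu(G\setminus\widehat I)\le(1+\epsilon)\,\nu_B^E(G)
\]
in time polynomial in the input length and $w(E)$.
\end{theorem}

In the hardness results, the integer $K\ge0$ is part of the input.

\begin{theorem}\label{flow}
Deciding whether $\alpha_B^E(G,s,t)>K$ is strongly NP-complete on directed planar
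graphs with $s$ and $t$ on a common face.
\end{theorem}

\begin{theorem}\label{path}
Deciding whether $\rho_B^E(G,u,v)>K$ is strongly NP-complete on directed planar
graphs.
\end{theorem}

\begin{theorem}\label{perfect}
Deciding whether $\mu_B^E(G)>K$ is strongly NP-complete on planar bipartite graphs.
\end{theorem}

\begin{theorem}\label{match}
Deciding whether $\nu_B^E(G)<K$ is strongly NP-complete on planar bipartite graphs.
\end{theorem}

Like that of \cite{PS}, our proof of Theorem~\ref{main} combines Baker's layering
with dynamic programming. Both parts become simpler. Each shift of the layers
yields a single graph, so the budget is never divided, and the approximation ratio
follows from grouping one sum in two ways. The dynamic program records the same
boundary information as Zenklusen's, but needs none of his recurrences. It keeps a
cheapest solution of each type, in the manner of \cite{BLW}, and finds the type of
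a solution by computing matchings. The decomposition on which it runs is built
directly by the classical fundamental cycle argument \cite{LT,RS}, restricted to
layers as in \cite{DMW}. The only substantial result cited in the proof is
Edmonds' matching algorithm.

For Theorem~\ref{match}, one reduction replaces the whole chain. For
Theorems~\ref{flow} and~\ref{path} we use grids, which have no crossings to remove.
The idea of selecting rows of a grid, and testing the selection with one extra unit
of flow, is due to Fluschnik and Sorge \cite{FS}. For Theorem~\ref{perfect}, we
keep the degree reduction of \cite{PS} and observe that the classical reduction
from paths to assignments \cite{HM} then preserves planarity.

Two statements become stronger along the way. Theorem~\ref{main} holds with a
polynomial running time (Corollary~\ref{ptas}), and Theorem~\ref{match} holds with
weights in $\{1,2\}$ and unit costs.

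Section~\ref{prelim} lists the facts we use. Section~\ref{secmain} proves
Theorem~\ref{main}. Sections~\ref{secflow}--\ref{secmatch} prove
Theorems~\ref{flow}--\ref{match} in order, and Section~\ref{conclusion} gives open
problems. A reader interested only in MMEIP can skip
Sections~\ref{secflow}--\ref{secperfect}.

\section{Preliminaries}\label{prelim}

Let $[m]=\{1,\dots,m\}$. For a set $F$ of edges, $\nu(F)$ is the largest weight of
a matching contained in $F$. Maximum weight matchings and minimum weight perfect
matchings can be found in polynomial time \cite{Edmonds}, as can maximum flows and
shortest paths. So all four decision problems are in NP, with $I$ as the
certificate. Our reductions produce only polynomially bounded numbers, and hence
prove strong NP-hardness.

\subsection{Planar graphs}

If $T$ is a spanning tree of a connected plane graph, then the duals of the edges
outside $T$ form a spanning tree $T^*$ of the dual graph. Indeed, they connect all
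faces because $T$ does not separate the plane, and by Euler's formula their number
is one less than the number of faces.

\subsection{Vertex splitting}

The \emph{splitting} of a directed graph $D$ is the following undirected bipartite
graph. Each vertex $x$ of $D$ gives two vertices $x^-,x^+$ joined by an
\emph{inner} edge. Each edge $(x,y)$ of $D$ gives an \emph{outer} edge
$\{x^+,y^-\}$.

\begin{proposition}\label{split}
Suppose that $D$ is planar and that each vertex is a source, is a sink, or has
total degree at most $3$. Then the splitting of $D$ is planar.
\end{proposition}

\begin{proof}
In any plane drawing of $D$, the edges entering a vertex $x$ are consecutive in the
cyclic order around $x$. So $x$ can be stretched into a short edge, with the
entering edges at one end and the leaving edges at the other.
\end{proof}

\section{An approximation scheme for maximum matching interdiction on planar graphs}
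\label{secmain}

We may assume that $|V|\ge3$. Draw $G$ in the plane, and add edges of weight and
cost $0$ until it is connected and every face has at most three edges. These edges
affect neither the objective nor the budget, and are dropped from the output.

Let $k=\lceil1/\epsilon\rceil$ and fix a breadth-first search tree $T$. The ends of
any edge have depths that differ by at most one; call the smaller depth the
\emph{level} of the edge. For $j\in\mathbb{Z}$, the \emph{window} $W_j$ is the set
of edges with levels $j,\dots,j+k-1$. Their ends have depths in $\{j,\dots,j+k\}$.
Consequently:
\begin{itemize}
\item the windows with $j$ in one residue class modulo $k$ partition $E$;
\item the windows with $j$ in one residue class modulo $k+1$ are vertex-disjoint.
\end{itemize}
For $i\in[k]$, let $G_i$ be the disjoint union of the windows $W_j$ with
$j\equiv i\pmod k$, where each window gets its own copies of its vertices. We
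identify the edge set of $G_i$ with $E$.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textbf{Algorithm.} For each $i\in[k]$, find an
optimal solution $I_i$ of MMEIP on $G_i$ with budget $B$. Return the set
$\widehat I\in\{I_1,\dots,I_k\}$ for which $\nu(G\setminus\widehat I)$ is
smallest.}}
\end{center}

We first compare the graphs $G_i$ with $G$.

\begin{proposition}\label{count}
For every $I\subseteq E$, we have $\nu(G\setminus I)\le\nu(G_i\setminus I)$ for all
$i$, and
\[
\sum_{i=1}^k\nu(G_i\setminus I)\le(k+1)\,\nu(G\setminus I).
\]
\end{proposition}

\begin{proof}
A matching of $G$ remains a matching in $G_i$, which gives the first inequality.
The displayed sum equals $\sum_{j\in\mathbb{Z}}\nu(W_j\setminus I)$. Regroup its
terms by the residue of $j$ modulo $k+1$. The windows in one group are
vertex-disjoint, so each group contributes at most $\nu(G\setminus I)$.
\end{proof}

Next we show how to find $I_i$. The \emph{boundary} $\partial A$ of an edge set $A$
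in a graph $H$ is the set of vertices that meet both an edge in $A$ and an edge
outside $A$. A \emph{hierarchy} for $H$ is a rooted tree whose nodes are edge sets,
such that the root is $E(H)$, each leaf has at most one edge, and each non-leaf is
the disjoint union of its children, of which there are at most six. Its
\emph{width} is the largest size of the boundary of a node.

\begin{proposition}\label{hier}
A hierarchy for $G_i$ of width at most $2k+2$ can be built in polynomial time.
\end{proposition}

\begin{proof}
Root the dual tree $T^*$ at any face, and assign each edge of $G$ to one face that
it borders. Let $A_f$ be the set of edges assigned to the face $f$ or its
descendants. Then $A_f$ is the disjoint union of at most three single edges and the
sets $A_g$ for the at most three children $g$ of $f$. This is a hierarchy for $G$.

Suppose that $f$ is joined to its parent by the dual of $e$, and let $Z$ be the
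cycle in $T+e$. No other edge of $T^*$ crosses $Z$, so $Z$ separates $f$ and its
descendants from all other faces. A vertex of $\partial A_f$ touches faces of both
kinds, and therefore lies on $Z$. The vertices of $Z$ lie on two paths of $T$ from
the root. Hence $\partial A_f$ has at most two vertices of each depth.

Intersecting all nodes with $W_j$ thus gives a hierarchy of width at most $2(k+1)$
for the window $W_j$. Finally, unite the nonempty windows of $G_i$ one at a time.
These unions have empty boundary in $G_i$.
\end{proof}

\begin{proposition}\label{dp}
Fix $b$. Given a graph $H$ of total weight $C$ and a hierarchy of width at most
$b$, MMEIP on $H$ can be solved exactly in time polynomial in the input length
and $C$.
\end{proposition}

\begin{proof}
Let $A$ be a node. The \emph{profile} of a set $F\subseteq A$ is the function $p_F$
that maps $X\subseteq\partial A$ to the largest weight of a matching in
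$A\setminus F$ that avoids the vertices of $X$. There are at most $N=(C+1)^{2^b}$
profiles, and $p_F$ is found by at most $2^b$ matching computations. For every
$J\subseteq E(H)\setminus A$,
\begin{equation}\label{swap}
\nu\bigl(H\setminus(F\cup J)\bigr)
=\max_M\bigl(w(M)+p_F(V(M)\cap\partial A)\bigr),
\end{equation}
where $M$ ranges over the matchings in $E(H)\setminus(A\cup J)$. This holds because
$M$ can meet edges of $A$ only in $\partial A$.

We compute a list $L(A)$ of subsets of each node $A$, children before parents. The
\emph{candidates} at a leaf are its subsets. At any other node they are the unions
formed by taking one member from the list of each child. The rule is to
\emph{keep one cheapest candidate for each profile that occurs}. Each list then has
at most $N$ members and each non-leaf has at most $N^6$ candidates, so the running
time is as claimed. Output the affordable member $F$ of $L(E(H))$ that minimizes
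$\nu(H\setminus F)$.

To see that this is optimal, take an optimal set $I$ and modify it while visiting
the nodes in the same order. At a node $A$, replace $I\cap A$ by the member of
$L(A)$ with the same profile. This is possible because $I\cap A$ is a candidate:
its part in each child was replaced by a member of that child's list, and visits to
disjoint nodes have not changed that part. The replacement does not increase
$c(I)$, and by \eqref{swap} it preserves $\nu(H\setminus I)$. At the end, $I$ is an
optimal solution that belongs to $L(E(H))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{hier} and~\ref{dp} give the running time, and every $I_i$ is
affordable. Let $I$ be optimal for $G$. By Proposition~\ref{count}, some $i$
satisfies $\nu(G_i\setminus I)\le(1+1/k)\,\nu(G\setminus I)$. For this $i$,
\[
\nu(G\setminus\widehat I)\le\nu(G\setminus I_i)\le\nu(G_i\setminus I_i)
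\le\nu(G_i\setminus I)\le(1+\epsilon)\,\nu(G\setminus I).\qedhere
\]
\end{proof}

Standard rounding, as for the knapsack problem \cite{IK}, removes the dependence on
$w(E)$.

\begin{corollary}\label{ptas}
MMEIP on planar graphs has a polynomial time approximation scheme, even when
weights and costs are written in binary.
\end{corollary}

\begin{proof}
Let $\lambda$ be the largest weight of an edge that survives an optimal deletion,
or $0$ if no edge survives. Then $\lambda\le\nu_B^E(G)$. We may assume that
$\lambda$ is known, by trying all values and keeping the best affordable result.
Delete and pay for all edges heavier than $\lambda$. If $\lambda=0$, we are done.
Otherwise put $\delta=\epsilon\lambda/|V|$, and apply Theorem~\ref{main} to the
remaining graph and budget, with weights
$w'=\lceil w/\delta\rceil\le\lceil|V|/\epsilon\rceil$. Every matching $M$ satisfies
$w(M)\le\delta w'(M)\le w(M)+\epsilon\lambda$. So the result has value at most
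$(1+\epsilon)(\nu_B^E(G)+\epsilon\lambda)\le(1+\epsilon)^2\nu_B^E(G)$.
\end{proof}

\section{Strong NP-hardness of planar flow improvement}\label{secflow}

We reduce from set cover, which is NP-complete \cite{Karp}: given
$S_1,\dots,S_m\subseteq[n]$ and $q\in[m]$, is there a set $R\subseteq[m]$ of size
$q$ with $\bigcup_{i\in R}S_i=[n]$? Call such an $R$ a \emph{cover}. We may assume
that $m,n\ge2$. In this section and the next two, let
\[
B=qn,\qquad K=q(q+1),\qquad
a_{ij}=\begin{cases}q+2&\text{if }j\in S_i,\\ q+1&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{numbers}
(a) A sum of fewer than $q$ of the numbers $a_{ij}$ is at most $K-2$.

(b) Suppose that $R_1,\dots,R_n\subseteq[m]$ satisfy $\sum_j|R_j|\le B$, and
$\sum_{i\in R_j}a_{ij}>K$ for every $j$. Then every $R_j$ has size $q$. If they are
all equal, their common value is a cover.
\end{proposition}

\begin{proof}
Part (a) holds because $(q-1)(q+2)=K-2$. In (b), it gives $|R_j|\ge q$ for every
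$j$, and the bound $B=qn$ forces equality. Since the $j$th sum exceeds $q(q+1)$,
some $i\in R_j$ has $j\in S_i$.
\end{proof}

Build a directed graph $G$ on the points $(i,j)$ with $1\le i\le m$ and
$0\le j\le n$, as in Figure~\ref{grid}.
\begin{enumerate}
\item Merge the points $(i,0)$ into $s$ and the points $(i,n)$ into $t$.
\item For $i\in[m]$ and $j\in[n]$, add a \emph{row edge} $e_{ij}$ from $(i,j-1)$ to
$(i,j)$, with capacity $a_{ij}$ and cost $1$.
\item For $i<m$ and $0<j<n$, join $(i,j)$ and $(i+1,j)$ by a \emph{column edge} in
each direction, with capacity $1$ and cost $0$.
\end{enumerate}
This graph is planar, with $s$ and $t$ on the outer face. So Theorem~\ref{flow}
follows from the next lemma.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,x=1.7cm,y=1cm,
  dot/.style={circle,draw,inner sep=1.4pt}]
\node[dot,label=left:$s$] (s) at (0,2) {};
\node[dot,label=right:$t$] (t) at (4,2) {};
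\foreach \a in {1,2,3}{\foreach \b in {1,2,3}{\node[dot] (p\a\b) at (\b,\a) {};}}
\foreach \a in {1,2,3}{
  \draw[->,thick] (s)--(p\a1);    \draw[->,thick] (p\a1)--(p\a2);
  \draw[->,thick] (p\a2)--(p\a3); \draw[->,thick] (p\a3)--(t);
  \draw[<->,dashed] (p1\a)--(p2\a); \draw[<->,dashed] (p2\a)--(p3\a);}
\end{tikzpicture}
\caption{The network for three sets and four elements. Row edges are solid and
column edges are dashed.}\label{grid}
\end{figure}

\begin{lemma}
A cover exists if and only if $\alpha_B^E(G,s,t)>K$.
\end{lemma}

\begin{proof}
Given a cover $R$, buy the rows in $R$ and all column edges. Send $q+1$ units along
each of these rows. For every $j$, some bought edge $e_{ij}$ has a spare unit of
capacity. Column edges link these into an $s$--$t$ path, which carries one more
unit.

Conversely, suppose that an affordable set $I$ supports a flow of value more than
$K$. Let $R_j=\{i:e_{ij}\in I\}$. For each $j$, the edges $e_{ij}$ with $i\in R_j$
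form an $s$--$t$ cut of the bought graph, so they carry more than $K$ units and
Proposition~\ref{numbers}(b) applies. Take $j<n$ and $i\in R_j$. The other $q-1$
edges of this cut carry at most $K-2$ units, so $e_{ij}$ carries more than $2$. At
most $2$ units leave its head by column edges, so $e_{i,j+1}\in I$. Thus
$R_j\subseteq R_{j+1}$. The sets $R_j$ are therefore all equal, and give a cover.
\end{proof}

\section{Strong NP-hardness of planar shortest path interdiction}\label{secpath}

From the same set cover instance, build a directed planar graph $D$ on the points
$(i,j)$ with $0\le i\le m$ and $1\le j\le n$. The points with second coordinate $j$
form \emph{lane} $j$.
\begin{enumerate}
\item Merge the points $(0,j)$ into $u$ and the points $(m,j)$ into $v$.
\item For $i\in[m]$ and $j\in[n]$, add an edge $e_{ij}$ from $(i-1,j)$ to $(i,j)$,
with weight $0$ and cost $1$. Beside it add a \emph{detour}, a directed path of two
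edges with the same ends and total weight $a_{ij}$.
\item For $0<i<m$ and $j<n$, join $(i,j)$ and $(i,j+1)$ by a \emph{rung} of weight
$1$ in each direction.
\end{enumerate}
Detour edges and rungs cost $B+1$, so some $u$--$v$ path survives every affordable
deletion. The next lemma proves Theorem~\ref{path}.

\begin{lemma}\label{pathlemma}
A cover exists if and only if $\rho_B^E(D,u,v)>K$.
\end{lemma}

\begin{proof}
Given a cover $R$, delete $e_{ij}$ for all $i\in R$ and $j\in[n]$. Every $u$--$v$
path now takes a detour for each $i\in R$, and these weigh at least $K$ in total.
A path that uses a rung therefore weighs more than $K$. A path that does not stays
in one lane $j$, and weighs at least $\sum_{i\in R}a_{ij}>K$.

Conversely, let $I$ be affordable with $\rho(D\setminus I,u,v)>K$, and let
$R_j=\{i:e_{ij}\in I\}$. Following lane $j$ gives a path of weight
$\sum_{i\in R_j}a_{ij}$, so Proposition~\ref{numbers}(b) applies. Suppose that
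$R_j\ne R_{j'}$ for adjacent lanes $j,j'$. Let $i$ be the least index in exactly
one of these sets, say in $R_{j'}$. Then $i<m$, since both sets have size $q$.
Follow lane $j$ to $(i,j)$, take the rung to $(i,j')$, and finish in lane $j'$.
This path needs only
\[
|R_j\cap[i]|+|R_{j'}\setminus[i]|=q-1
\]
detours, so it weighs at most $(K-2)+1$, a contradiction. Hence the sets $R_j$ are
all equal, and give a cover.
\end{proof}

\section{Strong NP-hardness of planar bipartite perfect matching interdiction}
\label{secperfect}

Start with the graph $D$ of Section~\ref{secpath}, in which $u$ is a source and $v$
is a sink.
\begin{enumerate}
\item As in \cite{PS}, replace each vertex other than $u,v$ of total degree $d>3$
by a directed cycle of length $d$. Attach its edges to distinct vertices of the
cycle, in their cyclic order. Cycle edges have weight $0$ and cost $B+1$, so the
$u$--$v$ distance after any affordable deletion is unchanged. Call the result $D'$.
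\item Let $G$ be the splitting of $D'$ with $u^-$ and $v^+$ removed. Outer edges
keep their weights and costs. Inner edges have weight $0$ and cost $B+1$.
\end{enumerate}
The graph $G$ is bipartite, and it is planar by Proposition~\ref{split}. Its
affordable sets are those of $D'$. With Lemma~\ref{pathlemma}, the next lemma
proves Theorem~\ref{perfect}, including the promise in MPMEIP.

\begin{lemma}
For every affordable $I$, the graph $G\setminus I$ has a perfect matching, and
$\mu(G\setminus I)=\rho(D'\setminus I,u,v)$.
\end{lemma}

\begin{proof}
There is a $u$--$v$ path in $D'\setminus I$; take a shortest one. Its outer edges,
together with the inner edges of the vertices not on it, form a perfect matching of
the same weight.

Conversely, view the outer edges of a perfect matching of $G\setminus I$ as edges
of $D'\setminus I$. One of them leaves $u$ and one enters $v$. Every other vertex
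has either no such edge, or exactly one entering and one leaving. So these edges
contain a $u$--$v$ path, whose weight is at most that of the matching.
\end{proof}

\section{Strong NP-hardness of planar bipartite maximum matching interdiction}
\label{secmatch}

Garey and Johnson \cite{GJ} proved that vertex cover, and hence independent set, is
NP-complete on planar graphs of maximum degree $3$. Let $H$ be such a graph with
$p$ vertices, and let $q\in[p]$. Orient $H$ arbitrarily and let $G$ be its
splitting, which is planar by Proposition~\ref{split}. Give inner edges weight $2$
and outer edges weight $1$. Give every edge cost $1$, and let $B=q$. The next lemma
proves Theorem~\ref{match}, with $K=2(p-q)+1$.

\begin{lemma}
$H$ has an independent set of size $q$ if and only if $\nu_B^E(G)\le2(p-q)$.
\end{lemma}

\begin{proof}
Let $S$ be an independent set of size $q$, and delete the inner edges of its
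vertices. Let $U=\{x^-,x^+:x\notin S\}$. Every remaining inner edge has two ends in
$U$, and every outer edge has at least one. So every remaining matching weighs at
most $|U|=2(p-q)$.

Conversely, suppose that $|I|\le q$ and $\nu(G\setminus I)\le2(p-q)$. The surviving
inner edges form a matching $M$, so there are at most $p-q$ of them. Thus $I$
consists exactly of the inner edges of a set $S$ of $q$ vertices, and
$w(M)=2(p-q)$. An edge of $H$ within $S$ would give a surviving outer edge that
could be added to $M$. Hence $S$ is independent.
\end{proof}

The result of \cite{GJ} is needed only to obtain small weights and costs.
Theorem~\ref{match} as stated also follows from Theorem~\ref{perfect} by reversing
the weights, as in \cite{PS}. Replace $w(e)$ by $\Lambda-w(e)$, where
$\Lambda=w(E)+1$. Every perfect matching then outweighs every non-perfect matching,
so the heaviest matching of $G\setminus I$ weighs
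$\Lambda|V|/2-\mu(G\setminus I)$, with $\mu$ taken in the original weights.

\section{Conclusion and open problems}\label{conclusion}

Planar MMEIP has a polynomial time approximation scheme. It has no fully polynomial
one unless $\mathrm{P}=\mathrm{NP}$, because the optimum in Section~\ref{secmatch}
is an integer of size at most $2p$. Our proofs leave two questions unanswered.
First, the degree of the polynomial in Corollary~\ref{ptas} is exponential in
$1/\epsilon$. Can it be made independent of $\epsilon$? Second, the reduction in
Section~\ref{secmatch} uses two different weights. Does MMEIP remain strongly
NP-hard on planar bipartite graphs when all weights are equal?

\begin{thebibliography}{99}

\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on
planar graphs. \emph{J. ACM} 41 (1994), 153--180.

\bibitem{BLW} M.~W. Bern, E.~L. Lawler, and A.~L. Wong. Linear-time computation of
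optimal subgraphs of decomposable graphs. \emph{J. Algorithms} 8 (1987), 216--235.

\bibitem{DG} M. Dinitz and A. Gupta. Packing interdiction and partial covering
problems. In \emph{Proc. IPCO}, 2013, 157--168.

\bibitem{DMW} V. Dujmovi\'c, P. Morin, and D.~R. Wood. Layered separators in
minor-closed graph classes with applications. \emph{J. Combin. Theory Ser. B} 127
(2017), 111--147.

\bibitem{Edmonds} J. Edmonds. Maximum matching and a polyhedron with
$0,1$-vertices. \emph{J. Res. Nat. Bur. Standards} 69B (1965), 125--130.

\bibitem{FHNN} T. Fluschnik, D. Hermelin, A. Nichterlein, and R. Niedermeier.
Fractals for kernelization lower bounds. \emph{SIAM J. Discrete Math.} 32 (2018),
656--681. arXiv:1512.00333.

\bibitem{FS} T. Fluschnik and M. Sorge. The minimum shared edges problem on planar
graphs. arXiv:1602.01385, 2016.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. The rectilinear Steiner tree problem is
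NP-complete. \emph{SIAM J. Appl. Math.} 32 (1977), 826--834.

\bibitem{HM} A.~J. Hoffman and H.~M. Markowitz. A note on shortest path,
assignment, and transportation problems. \emph{Naval Res. Logist. Quart.} 10
(1963), 375--379.

\bibitem{IK} O.~H. Ibarra and C.~E. Kim. Fast approximation algorithms for the
knapsack and sum of subset problems. \emph{J. ACM} 22 (1975), 463--468.

\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In
\emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs.
\emph{SIAM J. Appl. Math.} 36 (1979), 177--189.

\bibitem{PS} F. Pan and A. Schild. Interdiction problems on planar graphs.
\emph{Discrete Appl. Math.} 198 (2016), 215--231. arXiv:1305.1407.

\bibitem{RS} N. Robertson and P.~D. Seymour. Graph minors. III. Planar tree-width.
\emph{J. Combin. Theory Ser. B} 36 (1984), 49--64.

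\bibitem{Z} R. Zenklusen. Matching interdiction. \emph{Discrete Appl. Math.} 158
(2010), 1676--1690. arXiv:0804.3583.

\end{thebibliography}

\end{document}
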